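\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\lspan}{span}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title[The Kaplansky-Lvov conjecture in degree three]{A short proof of the Kaplansky-Lvov multilinear conjecture in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kaplansky-Lvov conjecture predicts that a multilinear noncommutative polynomial maps onto a linear subspace of $M_d(\C)$. In degree three this was proved by Dykema and Klep for $d$ even or $d<17$, and later by Vitas for all $d$. We give a short, self-contained proof that treats all $d\ge2$ at once. Up to similarity, every nonscalar value is attained with one argument diagonal and a second argument diagonal except for a single entry. An appendix extends the result to every field with at least $2d$ elements.
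\end{abstract}

\maketitle

\section{Introduction and the Statement of the Main Result}

Which matrices occur as values of a given noncommutative polynomial? The question comes from the theory of polynomial identities and has a large literature, surveyed in \cite{KMRY20}. For multilinear polynomials the expected answer is the following \cite[Problem 1.98]{Dn93}.

\begin{conj}[Kaplansky-Lvov]\label{conj:kap}
For every $d\in\N$, the image in $M_d(\C)$ of a complex multilinear polynomial is a linear subspace.
\end{conj}

In degree two this amounts to Shoda's theorem \cite{Sho36} that the commutators are exactly the traceless matrices. Kanel-Belov, Malev and Rowen \cite{KMR12} settled the case $d=2$, and a recent preprint of Vitas \cite{Vit+} proves the conjecture when $d$ is sufficiently large in terms of the degree.

In degree three, Mesyan \cite{Mes13} showed that the image contains all traceless matrices. Building on this, Dykema and Klep \cite{DK16} proved Conjecture~\ref{conj:kap} for even $d$ and for odd $d<17$, by a computer-assisted elimination of exceptional coefficients. Vitas \cite{Vit26} then proved it for all $d$. He realizes Jordan forms by substituting weighted shifts, analyzes when the resulting determinants vanish identically, and solves the systems of equations that this imposes on the coefficients. His proof also uses the theorems of \cite{Mes13} and \cite{KMR12}.

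We give a proof that uses none of these results. Write a multilinear polynomial of degree three as
\begin{equation}\label{eq:f}
f=\sum_{\{p,q,r\}=\{1,2,3\}}a_{pqr}\,x_px_qx_r\ne0,
\end{equation}
and add up its coefficients over the two cyclic classes of words:
\[
a=a_{123}+a_{231}+a_{312},\qquad b=a_{132}+a_{321}+a_{213}.
\]

\begin{thm}\label{thm:main}
For every $d\in\N$, the image in $M_d(\C)$ of a complex multilinear polynomial $f$ of degree three is a vector space. For $d\ge2$ it equals
\begin{enumerate}
\item the space of traceless matrices, if $a=b=0$;
\item all of $M_d(\C)$, otherwise.
\end{enumerate}
\end{thm}

The starting point is the classical way of obtaining traceless values, used in \cite{Mes13}, in \cite[Appendix A]{DK16} and, in block form, in \cite{Vit+}: make all arguments but one diagonal, so that the remaining one controls the entries off the diagonal. The new step is to add a single off-diagonal entry to one of the diagonal arguments. This keeps the control, and it produces one diagonal of each required trace. By Fillmore's theorem \cite{Fil69}, reproved below, that suffices for all nonscalar matrices. Scalar matrices need only one evaluation at the clock-and-shift matrices, which Dykema and Klep brought to this problem.

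\subsection{Reader's guide}
Section~\ref{sec:prelim} records some identities and proves the form of Fillmore's theorem that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, with nonscalar matrices treated in Subsection~\ref{subsec:nonscalar} and scalar matrices in Subsection~\ref{subsec:scalar}. Appendix~\ref{app:fields}, which is not needed for Theorem~\ref{thm:main}, deals with other fields.

\section{Preliminaries}\label{sec:prelim}

Theorem~\ref{thm:main} is clear for $d=1$, where the image is $(a+b)\C$. From now on $d\ge2$.

\subsection{Polynomials and matrix units}
We write $\Image f$ for the image of $f$ in $M_d(\C)$. It is closed under scalar multiplication and under similarity. Renaming the variables does not change $\Image f$, and it either fixes or interchanges $a$ and $b$. Since the trace is invariant under cyclic permutations,
\begin{equation}\label{eq:trace}
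\Tr f(X,Y,Z)=a\Tr(XYZ)+b\Tr(XZY).
\end{equation}

Let $E_{ij}$ denote the matrix units. Multiplying a matrix unit on either side by a diagonal matrix only rescales it. Hence
\begin{equation}\label{eq:span}
f(X,E_{kl},E_{ij})\in\lspan\{E_{kl}E_{ij},\,E_{ij}E_{kl}\}\qquad\text{for diagonal }X.
\end{equation}

\subsection{Prescribing the diagonal}
The next lemma is Fillmore's theorem \cite{Fil69}, with one more entry prescribed. The proof is essentially Borobia's \cite{Bor17}.

\begin{lemma}\label{lem:fill}
Let $A\in M_d(\C)$ be nonscalar and let $\Delta$ be a diagonal matrix with $\Tr\Delta=\Tr A$. Then $A$ is similar to a matrix whose diagonal is that of $\Delta$ and whose $(2,1)$ entry is $1$.
\end{lemma}

\begin{proof}
As $A$ is nonscalar, there is a vector $v_1$ such that $v_1,Av_1$ are linearly independent. Extend them to a basis $v_1,Av_1,v_3,\dots,v_d$, and put $v_2=Av_1-v_3-\dots-v_d$. In the basis $v_1,\dots,v_d$, the matrix of $A$ has the form $\left(\begin{smallmatrix}0&*\\ e&C\end{smallmatrix}\right)$, where $e$ is the column of $d-1$ ones. For any row $s$ of length $d-1$, it is similar to
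\[
\begin{pmatrix}1&s\\0&I\end{pmatrix}
\begin{pmatrix}0&*\\ e&C\end{pmatrix}
\begin{pmatrix}1&-s\\0&I\end{pmatrix}
=\begin{pmatrix}se&*\\ e&C-es\end{pmatrix}.
\]
The diagonal of $es$ is $s$, so we can choose $s$ to make the last $d-1$ diagonal entries agree with those of $\Delta$. The first then agrees too, because the traces are equal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Nonscalar matrices}\label{subsec:nonscalar}
As with the one-wiggle families of \cite{DK16}, we fix two arguments of $f$ and use linearity in the third.

\begin{prop}\label{prop:nonscalar}
Let $A\in M_d(\C)$ be nonscalar. If $\Tr A=0$ or $(a,b)\ne(0,0)$, then $A\in\Image f$.
\end{prop}

\begin{proof}
Rename the variables so that $a_{132}\ne0$. For $X=\diag(\xi_1,\dots,\xi_d)$ and $Y=\diag(\eta_1,\dots,\eta_d)$ we have $f(X,Y,E_{ij})=c_{ij}E_{ij}$, where
\[
c_{ij}=(a_{123}+a_{213})\xi_i\eta_i+a_{132}\,\xi_i\eta_j+a_{231}\,\xi_j\eta_i+(a_{312}+a_{321})\xi_j\eta_j .
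\]
For $i\ne j$ this is a nonzero polynomial in the $\xi$'s and $\eta$'s. We may therefore fix $X$ and $Y$ so that
\begin{equation}\label{eq:generic}
c_{ij}\ne0\ \text{ for all }i\ne j,\qquad\text{and}\qquad a\xi_1+b\xi_2\ne0\ \text{ unless }a=b=0.
\end{equation}
The matrix $D=f(X,E_{12},E_{21})$ is diagonal by \eqref{eq:span}, and $\Tr D=a\xi_1+b\xi_2$ by \eqref{eq:trace}. By the hypothesis there is thus $\lambda\in\C$ with $\Tr(\lambda D)=\Tr A$.

Consider the linear map
\[
T(Z)=f(X,\;Y+\lambda c_{21}E_{12},\;Z),
\]
whose range is a subspace contained in $\Image f$. By \eqref{eq:span}, its values at the off-diagonal matrix units are
\begin{align*}
T(E_{ij})&=c_{ij}E_{ij} &&(i\ne2,\ j\ne1),\\
T(E_{2j})&\in c_{2j}E_{2j}+\C E_{1j} &&(j\ge3),\\
T(E_{i1})&\in c_{i1}E_{i1}+\C E_{i2} &&(i\ge3),\\
T(E_{21})&=c_{21}(E_{21}+\lambda D).
\end{align*}
By the first line, the range of $T$ contains every off-diagonal $E_{ij}$ with $i\ne2$ and $j\ne1$. These include the units $E_{1j}$ and $E_{i2}$ in the next two lines, so the range contains every off-diagonal unit other than $E_{21}$. By the last line it also contains $E_{21}+\lambda D$. Hence it contains every matrix whose diagonal is that of $\lambda D$ and whose $(2,1)$ entry is $1$. By Lemma~\ref{lem:fill}, $A$ is similar to such a matrix.
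\end{proof}

\subsection{Scalar matrices}\label{subsec:scalar}
For $d=3$, an evaluation of the following kind appears in the first example of \cite[Subsection 3.1]{DK16}.

\begin{prop}\label{prop:scalar}
If $(a,b)\ne(0,0)$, then $\Image f$ contains all scalar matrices.
\end{prop}

\begin{proof}
Let $\omega=e^{2\pi i/d}$. The clock-and-shift matrices
\[
U=\diag(1,\omega,\dots,\omega^{d-1}),\qquad V=E_{12}+\dots+E_{d-1,d}+E_{d1}
\]
satisfy $VU=\omega UV$. With $W=(UV)^{-1}$ we get $UVW=I$ and $VUW=\omega I$. A cyclic permutation of invertible factors replaces their product by a conjugate, so it does not change these two scalar products. Therefore
\[
f(U,V,W)=(a+\omega b)I,\qquad\text{while}\qquad f(I,I,I)=(a+b)I.
\]
Since $\omega\ne1$, at least one of these values is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(a,b)\ne(0,0)$, Propositions~\ref{prop:nonscalar} and~\ref{prop:scalar} give $\Image f=M_d(\C)$. If $a=b=0$, every value of $f$ is traceless by \eqref{eq:trace}. Conversely, a traceless matrix is either $0=f(0,0,0)$ or nonscalar, and in the latter case it lies in $\Image f$ by Proposition~\ref{prop:nonscalar}.
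\end{proof}

\appendix

\section{Theorem \ref{thm:main} over Other Fields}\label{app:fields}

Besides algebraically closed fields of characteristic $0$, Vitas \cite{Vit26} has results for algebraically closed fields of characteristic $p\ge5$. Since our proof does not use Jordan forms, both kinds of hypothesis can be dropped once the root of unity in Proposition~\ref{prop:scalar} is avoided. For this we use a substitution of the type found in the key proposition of \cite{Vit26}.

\begin{thm}\label{thm:fields}
Theorem~\ref{thm:main} holds with $\C$ replaced by any field $K$ having at least $2d$ elements. In particular, it holds for all $d$ over every infinite field.
\end{thm}

\begin{proof}
Section~\ref{sec:prelim} is valid over any field, and so is the proof of Proposition~\ref{prop:nonscalar}, apart from the choice \eqref{eq:generic}. The product of the polynomials required there not to vanish is nonzero and has degree at most $2d-1<|K|$ in each variable, so that choice remains possible. It is left to show that $I\in\Image f$ when $(a,b)\ne(0,0)$, and also when $a=b=0$ and $d=0$ in $K$. If $a+b\ne0$, this follows from $f(I,I,I)=(a+b)I$.

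For the other cases, take
\[
X=\diag(\xi_1,\dots,\xi_d),\qquad Y=\sum_{i<d}\gamma_iE_{i,i+1},\qquad Z=\sum_{i<d}E_{i+1,i}.
\]
By \eqref{eq:span}, $f(X,E_{i,i+1},E_{j+1,j})=0$ for $i\ne j$. Computing the terms with $i=j$ gives
\begin{equation}\label{eq:shift}
f(X,Y,Z)=\sum_{i<d}\gamma_i\big(\alpha(\xi_i,\xi_{i+1})E_{ii}+\beta(\xi_i,\xi_{i+1})E_{i+1,i+1}\big),
\end{equation}
where
\[
\alpha(s,t)=(a-a_{312})s+a_{213}t,\qquad \beta(s,t)=a_{312}s+(b-a_{213})t.
\]

Suppose $a=b=0$ and $d=0$ in $K$. Then $\beta=-\alpha$, and after renaming the variables we may assume $a_{312}\ne0$. Choose $\xi_d,\dots,\xi_1$ in turn so that every $\alpha(\xi_i,\xi_{i+1})$ is nonzero, and put $\gamma_i=i/\alpha(\xi_i,\xi_{i+1})$. Then \eqref{eq:shift} equals $I-dE_{dd}=I$.

Finally suppose $a=-b\ne0$, and scale $f$ so that $a=1$. The linear map $\Phi=(\alpha,\beta)\colon K^2\to K^2$ has determinant $a_{312}-a_{213}-1$. Cyclic renamings of the variables preserve $a$ and $b$, and turn this determinant into $a_{123}-a_{321}-1$ and $a_{231}-a_{132}-1$. The three numbers add up to $a-b-3=-1$, so we may assume that $\Phi$ is invertible.

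Using block diagonal arguments, it suffices to obtain the identity matrices of sizes $2$ and $3$. For size $2$, take $\gamma_1=1$ and $(\xi_1,\xi_2)=\Phi^{-1}(1,1)$. For size $3$, let $\theta\in K$ and put
\[
(s_1,t_1)=\Phi^{-1}(1,\theta),\qquad (s_2,t_2)=\Phi^{-1}(1-\theta,1).
\]
Each of $t_1$ and $s_2$ is the value of a nonzero linear form on a line that misses the origin, so each vanishes for at most one $\theta$. Choose $\theta$ with $t_1s_2\ne0$, and take $(\xi_1,\xi_2,\xi_3)=(s_1/t_1,\,1,\,t_2/s_2)$ and $(\gamma_1,\gamma_2)=(t_1,s_2)$. Then \eqref{eq:shift} equals $\diag(1,\theta,0)+\diag(0,1-\theta,1)=I$.
\end{proof}

\end{document}
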